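# Integral representation on BV and BD without continuity in the space variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every local, lower semicontinuous functional with linear growth on $BV(\Omega;\mathbb R^m)$ or $BD(\Omega)$, invariant under the addition of constants or rigid motions respectively, is an integral functional, Cantor part included. No convexity, coercivity, continuity in $x$ or recession estimate is assumed. The formula involves one auxiliary measure, and we characterise when it can be taken to be Lebesgue measure. This extends the 1993 theorem of Bouchitté and Dal Maso from scalar convex functionals to vectorial nonconvex ones, and to $BD$.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be bounded and open. We treat two cases together, with $m=d$ in the second.

| $X$ | $\mathbb Au$ | $W$ | $\zeta\diamond\nu$ | $\mathcal R=\ker\mathbb A$ |
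|---|---|---|---|---|
| $BV(\Omega;\mathbb R^m)$ | $Du$ | $\mathbb R^{m\times d}$ | $\zeta\otimes\nu$ | constants |
| $BD(\Omega)$ | $Eu=\frac12(Du+Du^T)$ | $\mathbb R^{d\times d}_{\rm sym}$ | $\zeta\odot\nu$ | infinitesimal rigid motions |

We write $J_u$, $[u]$, $\nu_u$ and $\mathbb A^cu$ for the jump set, the jump, the normal and the Cantor part. For a $W$-valued measure $\gamma$, let $\|\gamma\|$ be the total mass of $|\gamma|$. For $h$ positively 1-homogeneous in its second variable, put
$$\int_Bh(x,\gamma):=\int_Bh\Big(x,\frac{d\gamma}{d|\gamma|}\Big)\,d|\gamma| .$$
A Borel set $K\subset\Omega$ is *of Cantor type for $u$* if $\mathcal L^d(K)=0$ and $K\cap J_u=\emptyset$.

We consider functionals $F(u,B)$, defined for $u\in X$ and Borel $B\subset\Omega$, such that:

- **(H1)** $F(u,\cdot)$ is a finite nonnegative Borel measure.
- **(H2)** $F(\cdot,U)$ is $L^1(\Omega)$-lower semicontinuous on $X$ for every open $U\subset\Omega$.
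- **(H3)** $F(u,U)=F(v,U)$ if $U$ is open and $u-v$ agrees a.e. on $U$ with an element of $\mathcal R$.
- **(H4)** $F(u,B)\le c\,(\mathcal L^d(B)+|\mathbb Au|(B))$.

These are the properties that the localisation method yields for relaxations and Γ-limits of heterogeneous energies with linear growth. The problem is whether they force $F$ to be an integral functional. The difficulty lies in the Cantor part.

### Previous results

- Bouchitté and Dal Maso [BDM] obtained a complete representation, with an auxiliary measure, for **convex** functionals on **scalar** $BV$. Bouchitté and Buttazzo [BB] treated nonconvex functionals on measures with no differential constraint, which corresponds to $d=1$.
- Bouchitté, Fonseca and Mascarenhas [BFM] represented the bulk and jump parts of nonconvex functionals on vectorial $BV$. For the Cantor part they require **uniform continuity under translations in $x$**. The theorem of Caroccia, Focardi and Van Goethem [CFV] on $BD$ has the same requirement. It is not available for general Γ-limits, as stressed in the introduction of [CDSZ].
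- The papers [CDSZ, DT, DD1] for gradients, and Dal Maso and Donati [DD2, Theorem 7.1] for $BD$, avoid translation continuity. They assume instead **quantitative approximate homogeneity** and that the bulk cell formula is **independent of $x$**.
- Among later works, [DF] obtains the Cantor part only for $x$-independent densities, and [DZ] represents the bulk and jump parts.

### The result

**Theorem 1.** *Let $F$ satisfy (H1)–(H4). Then there exist*

- *a finite measure $\mu\ge\mathcal L^d$ on $\Omega$ that vanishes on sets of finite $\mathcal H^{d-1}$-measure, and*
- *nonnegative Borel functions $f,h$ on $\Omega\times W$ and $g$ on $\Omega\times\mathbb R^m\times\mathbb S^{d-1}$, uniformly Lipschitz in their second variable, with $h(x,\cdot)$ convex and positively 1-homogeneous,*

*such that for all $u\in X$ and all Borel $B\subset\Omega$*
$$F(u,B)=\int_Bf\Big(x,\frac{d\mathbb Au}{d\mu}\Big)d\mu+\int_Bh(x,\mathbb A^c_\mu u)+\int_{B\cap J_u}g(x,[u],\nu_u)\,d\mathcal H^{d-1}.\tag{1}$$
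*Here $\mathbb A^c_\mu u$ is the part of $\mathbb A^cu$ singular with respect to $\mu$, and $g$ is given by the cell formula (14). Moreover:*

**(a)** *If $K$ is of Cantor type for $u$, then $\displaystyle\int_Kh(x,\mathbb Au)=\lim_{t\to\infty}F(tu,K)/t$.*

**(b)** *One can take $\mu=\mathcal L^d$ if and only if $F(tu,K)=tF(u,K)$ for all $u\in X$, all $t>0$ and all $K$ of Cantor type for $u$.*

**(c)** *In the $BV$ case, if $D^cu=a\otimes b\,|D^cu|$ with unit vector fields $a,b$, then $|D^cu|$-a.e.*
$$h(x,a\otimes b)=g^0(x,a,b):=\sup_{s>0}\frac{g(x,sa,b)}s .$$

**Corollary 2.** *On bounded Lipschitz domains, all Γ-limits given by the compactness theorems of [CDSZ] and [DD2, Theorem 4.1] have the form (1). Every functional in the class $\mathfrak F^{\alpha,\infty}_{\rm sc}$ of [DD2] has this form with $\mu=\mathcal L^d$, whatever its dependence on $x$.*

Section 7 shows that $\mu$ cannot be dispensed with in general. Unlike [BFM, CFV], we do not allow explicit dependence on the values of $u$.

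### Method

We start from the idea of [DD2], adapted there from [DT, DD1]. Instead of translating $x$, one compares $F(su,\cdot)/s$ with $F(tu,\cdot)/t$ at a fixed location and reads off the Cantor density at infinite amplitude. In [DD2] this comparison is a hypothesis. We show that on Cantor parts it is automatic outside a single measure $\mu$. There are three steps.

1. $F$ is subadditive outside one exceptional measure (Section 3).
2. $F$ is convex along Cantor parts (Section 4). In $BD$ this needs a substitute for truncation, which we obtain by cutting along Lipschitz graphs.
3. At infinite amplitude, the Cantor part of $F$ agrees with that of a convex functional. We represent the latter by duality and a martingale argument (Section 5).

Auxiliary measures in this context go back to [BB, BDM], and the use of duality to [BDM].

## 2. Standard facts

We use the coarea formula and the chain rule for scalar $BV$ functions [AFP, Theorems 3.40 and 3.99], and the following results.

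**(F1)** [AFP, ACD] The set $J_u$ is countably $\mathcal H^{d-1}$-rectifiable. The singular part of $\mathbb Au$ is $\mathbb A^cu+1_{J_u}[u]\diamond\nu_u\,\mathcal H^{d-1}$, and $|\mathbb A^cu|$ vanishes on sets that are σ-finite for $\mathcal H^{d-1}$.

**(F2)** [AFP, T] On a cube $Q$ of side $\ell$, one has $\min_{r\in\mathcal R}\|u-r\|_{L^1(Q)}\le C\ell\,|\mathbb Au|(Q)$. The spaces $BV(Q)$ and $BD(Q)$ embed continuously in $L^{d/(d-1)}$ and compactly in $L^1$.

**(F3)** [A, DR1] At $|\mathbb A^cu|$-a.e. point, $d\mathbb Au/d|\mathbb Au|=a\diamond b/|a\diamond b|$ for some unit vectors $a,b$.

**(F4)** ([DR2, Theorem 2.10], in the form stated in [CFV, §3.3].) If $w\in BD_{\rm loc}(\mathbb R^d)$ and $Ew=(a\odot b)\tau$ with $\tau\ge0$, then
$$w(y)=\alpha_1(y\cdot b)a+\alpha_2(y\cdot a)b+r(y)$$
with $\alpha_1,\alpha_2\in BV_{\rm loc}(\mathbb R)$ and $r\in\mathcal R$.

**(F5)** [P, Theorem 2.5] A nonnegative Radon measure $\lambda$ has a nonzero tangent measure at $\lambda$-a.e. point.

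From now on $F$ satisfies (H1)–(H4).

## 3. A Lipschitz estimate and the exceptional measure

**Lemma 3.** *There is $L=L(c,d,m)$ such that*
$$|F(u+v,B)-F(u,B)|\le L|\mathbb Av|(B)$$
*for all $u,v\in X$ and all Borel $B$. In particular, $F(u,B)$ depends only on $1_B\mathbb Au$.*

*Proof.* Fix open sets $U'\Subset U\subset\Omega$. Take a grid of cubes of side $\ell$ whose skeleton $\Gamma$ is $|\mathbb Au|$-null. For each cube $Q$ with $3Q\subset\Omega$, choose $r_Q\in\mathcal R$ with $\|v-r_Q\|_{L^1(3Q)}\le C\ell|\mathbb Av|(3Q)$. Put $v_\ell=r_Q$ on these cubes and $v_\ell=0$ elsewhere. Then $v_\ell\in X$ and $v_\ell\to v$ in $L^1(\Omega)$.

For adjacent cubes, equivalence of norms on affine maps gives
$$\int_{\partial Q\cap\partial Q'}|r_Q-r_{Q'}|\,d\mathcal H^{d-1}\le \frac C\ell\|r_Q-r_{Q'}\|_{L^1(Q)}\le C|\mathbb Av|(3Q\cup3Q').$$
Hence $|\mathbb Av_\ell|(U')\le C|\mathbb Av|(U)$ for small $\ell$. Using (H3) in the open cubes and (H4) on $\Gamma$, we get
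$$F(u+v_\ell,U')\le F(u,U)+cC|\mathbb Av|(U).$$
Let $\ell\to0$ using (H2), then let $U'\uparrow U$, and pass to Borel sets by outer regularity. The reverse inequality follows on replacing $(u,v)$ by $(u+v,-v)$. ∎

**Lemma 4.** *For every finite measure $\mu$ on $\Omega$ there is a Borel function $f\ge0$, $L$-Lipschitz in its second variable, such that for every $u\in X$*
$$\frac{dF(u,\cdot)}{d\mu}=f\Big(x,\frac{d\mathbb Au}{d\mu}\Big)\qquad\mu\text{-a.e.}$$

*Proof.* Let $\theta_u\ge0$ and $\xi_u$ be finite Borel versions of $dF(u,\cdot)/d\mu$ and $d\mathbb Au/d\mu$. Choose $v_j\in X$ such that $\{\xi_{v_j}\}$ is dense in $\{\xi_u:u\in X\}\subset L^1(\mu;W)$, and set
$$f(x,\xi)=\inf_j\big(\theta_{v_j}(x)+L|\xi-\xi_{v_j}(x)|\big).$$
For each $u$, Lemma 3 gives $|\theta_u-\theta_{v_j}|\le L|\xi_u-\xi_{v_j}|$ a.e. Also $\inf_j|\xi_u-\xi_{v_j}|=0$ a.e. Thus $f(x,\xi_u)=\theta_u$ a.e. ∎

The graph $\{(u,F(u,\Omega)):u\in X\}$ is a separable subset of $L^1\times\mathbb R$. Fix $u_1,u_2,\dots\in X$ giving a dense subset of it, and put
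$$\mu=\mathcal L^d+\sum_i\frac{2^{-i}\,|\mathbb A^cu_i|}{1+\|\mathbb Au_i\|},\qquad\Sigma=\bigcup_iJ_{u_i}.\tag2$$
By (F1), $\mu$ vanishes on sets that are σ-finite for $\mathcal H^{d-1}$.

**Lemma 5.** *If $\mu(B)=0$ and $B\cap\Sigma=\emptyset$, then $F(w+v,B)\le F(w,B)+F(v,B)$ for all $v,w\in X$.*

*Proof.* By inner regularity we may take $B$ compact. Choose $v_n\in\{u_i\}$ with $v_n\to v$ in $L^1$ and $F(v_n,\Omega)\to F(v,\Omega)$. Let $U$ be open with $B\subset U\Subset\Omega$. Applying (H2) on $\Omega\setminus\overline U$ gives $\limsup_nF(v_n,\overline U)\le F(v,\overline U)$.

Since $|\mathbb Av_n|(B)=0$, Lemma 3 applied on $B$ and on $U\setminus B$ yields
$$F(w+v_n,U)\le F(w,B)+F(v_n,U)+L|\mathbb Aw|(U\setminus B).$$
By (H2),
$$F(w+v,B)\le F(w,B)+F(v,\overline U)+L|\mathbb Aw|(U\setminus B).$$
Let $\overline U$ shrink to $B$. ∎

## 4. Convexity along Cantor parts

A *sign* is a Borel function with values in $\{-1,1\}$. The next statement does not involve $F$.

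**Proposition 6.** *Let $K$ be of Cantor type for $v\in X$. There are $z_n\in X$ and signs $\chi_n$ such that $z_n\to0$ in $L^1$ and $\|\mathbb Az_n-\chi_n1_K\mathbb Av\|\to0$.*

We first draw the consequence we need.

**Corollary 7.** *If $K$ is of Cantor type for $v$, then $s\mapsto F(w+sv,K)$ is convex on $\mathbb R$ for every $w\in X$.*

*Proof.* Apply Lemma 3 on $\Omega\setminus K$ and on the two sets $K\cap\{\chi_n=\pm1\}$. This gives
$$F(w+z_n,\Omega)+F(w-z_n,\Omega)\to2F(w,\Omega\setminus K)+F(w+v,K)+F(w-v,K).$$
By (H2), $2F(w,K)\le F(w+v,K)+F(w-v,K)$. Replacing $(w,v)$ by $(w+sv,tv)$ gives midpoint convexity, and Lemma 3 gives continuity. ∎

### 4.1 Reduction to a local statement

For a finite $W$-valued measure $\gamma$ on $\Omega$, put
$$\|\gamma\|_\flat=\inf_{z\in X}\big(\|z\|_{L^1}+\|\gamma-\mathbb Az\|\big).$$
This is a seminorm bounded by $\|\gamma\|$. It suffices to prove the following.

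> **(L)** If $K$ is of Cantor type for $v$, $|\mathbb Av|(K)>0$ and $\varepsilon>0$, then there are a sign $\chi$ and a Borel set $K'\subset K$ with $|\mathbb Av|(K')>0$ such that $\|\chi1_{K'}\mathbb Av\|_\flat\le\varepsilon|\mathbb Av|(K')$.

Indeed, a maximal disjoint family of such sets $K'$ is countable. By (L) it covers $|\mathbb Av|$-almost all of $K$. Gluing the signs gives $\|\chi1_K\mathbb Av\|_\flat\le\varepsilon|\mathbb Av|(K)$, and Proposition 6 follows.

To prove (L), use (F3), (F5) and Besicovitch differentiation to choose $x_0\in K$ and unit vectors $a,b$ with the following property. Setting
$$\lambda=\frac{1_K|\mathbb Av|}{|a\diamond b|},\qquad\varrho=\mathbb Av-(a\diamond b)\lambda,$$
the measure $\lambda$ has a nonzero tangent measure at $x_0$, and
$$|\varrho|(B_r(x_0))=o\big(\lambda(B_r(x_0))\big)\qquad\text{as }r\to0.\tag3$$

### 4.2 Proof of (L) in BV

Fix $\delta>0$. Take a ball $B\Subset\Omega$ centred at $x_0$ with $|\varrho|(B)\le\delta\lambda(B)$, and $\eta\in C_c^\infty(B;[0,1])$ with $\int_B(1-\eta)\,d\lambda\le\delta\lambda(B)$. Put
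$$w=a\cdot v,\qquad\phi_k(s)=\operatorname{dist}(s,k^{-1}\mathbb Z),\qquad z=\eta\,\phi_k(w)\,a .$$
By the chain rule, $1_KD(\phi_k(w))=\chi1_KDw$ for a sign $\chi$. Off $K$ we have $|D(\phi_k(w))|\le|Dv|=|\varrho|$. Moreover $Dv-a\otimes Dw=(I-a\otimes a)\varrho$. Hence
$$\|z\|_{L^1}+\|Dz-\chi1_{K\cap B}Dv\|\le2\delta\lambda(B)+k^{-1}\|\eta\|_{W^{1,1}}.$$
For small $\delta$ and large $k$ this is (L), with $K'=K\cap B$. ∎

### 4.3 A cutting lemma in BD

Nonlinear compositions are not available in $BD$. We show instead that an almost one-directional transition from $0$ to $a$ has an approximate level set $\{V=a/2\}$ that is a Lipschitz graph.

**Lemma 8.** *Let $a\neq-b$ be unit vectors and let $\varepsilon>0$. There is $C_\varepsilon=C(a,b,d,\varepsilon)$ with the following property. Suppose that $\delta>0$ and that $V\in BD_{\rm loc}(\mathbb R^d)$ satisfies*
$$V=0\ \text{ on }\{x\cdot b<-\delta\},\qquad V=a\ \text{ on }\{x\cdot b>\delta\},\qquad EV=(a\odot b)\Lambda+R,$$
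*where $\Lambda\ge0$ is a Radon measure and $R$ is a finite measure. Then there is an open set $G$, bounded by a Lipschitz graph, with $\{x\cdot b>\delta\}\subset G\subset\{x\cdot b>-\delta\}$, such that*
$$\chi=1-2\cdot1_G,\qquad Z=\tfrac a2+\chi\big(V-\tfrac a2\big)$$
*satisfy, for every open $O\subset B_2(0)$,*
$$|EZ-\chi EV|(O)\le\varepsilon+C_\varepsilon\|R\|+2|EV|(O\cap\partial G).\tag4$$

*Proof.* In Steps 1–4 we assume that $V,\Lambda,R$ are smooth.

Let $e=(a+b)/|a+b|$ and $S_r=\{\xi\in\mathbb S^{d-1}:|\xi-e|<r\}$. Fix $\kappa\in(0,\frac12)$ such that $a\cdot\xi\ge\kappa$ and $b\cdot\xi\ge\kappa$ on $S_{2\kappa}$. Let $\mathcal C$ be the open convex cone over $S_\kappa$, and fix a basis $\xi_1,\dots,\xi_d\in S_{\kappa/2}$. Let $t\in(0,\kappa/4)$ be a parameter. Constants $C$ depend only on $a,b,d$, while $C_t$ may also depend on $t$.

*Step 1: estimates on lines.* Call a unit vector $\xi$ admissible if $(a\cdot\xi)(b\cdot\xi)\ne0$, and put $r_\xi(x)=\int_{\mathbb R}|R(x+s\xi)|\,ds$. Along the line $x+\mathbb R\xi$,
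$$\frac d{ds}\,V\cdot\xi=(a\cdot\xi)(b\cdot\xi)\Lambda+\xi\cdot R\xi .\tag5$$
So $V\cdot\xi$ is a monotone function plus one of variation at most $r_\xi(x)$. For admissible $\xi$, its values at the two ends of the line are $0$ and $a\cdot\xi$. Therefore
$$|V(x)\cdot\xi|\le|a\cdot\xi|+2r_\xi(x).\tag6$$
Integrating (5) over a cylinder gives, for Borel $Y\subset\xi^\perp$,
$$\Lambda(Y+\mathbb R\xi)\le\frac{\mathcal H^{d-1}(Y)+\|R\|}{|(a\cdot\xi)(b\cdot\xi)|}.\tag7$$
By Chebyshev's inequality, $\{r_\xi>s\}$ is such a cylinder, with $\mathcal H^{d-1}(Y)\le\|R\|/s$. By (6), there is $M=M(a,b,d)$ such that
$$\{|V|>M\}\subset\bigcup_i\{r_{\xi_i}>1\}.$$

*Step 2: good points.* Choose admissible $\eta_1,\dots,\eta_{d-1}$ within distance $t$ of the vectors of an orthonormal basis of $a^\perp$. Put $\theta=\mathcal L^d(B_t)/4$. Call $x$ *good* if

1. $|V(x)|\le M$ and $r_{\eta_j}(x)\le t$ for all $j$;
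2. $\mathcal H^{d-1}(\{\xi\in S_{2\kappa}:r_\xi(x)>t\})\le\theta$;
3. $\mathcal L^d(B_\rho(x)\cap\{|V|>M\})\le\theta\rho^d$ for all $\rho>0$.

Each condition fails on a set of $\Lambda$-measure at most $C_t\|R\|$. For the first this follows from (7). For the second, integrate the bound $\Lambda(\{r_\xi>t\})\le\kappa^{-2}(1+t^{-1})\|R\|$ over $\xi\in S_{2\kappa}$ and use Fubini's theorem.

For the third, let $Y_i\subset\xi_i^\perp$ be the base of the cylinder $\{r_{\xi_i}>1\}$, and let $\pi_i$ be the orthogonal projection onto $\xi_i^\perp$. If the third condition fails at $x$, then for some $i$ and $\rho$
$$\mathcal H^{d-1}(Y_i\cap B_\rho(\pi_ix))>\frac{\theta}{2d}\rho^{d-1}.$$
By the weak-type maximal inequality in $\xi_i^\perp$, such points $\pi_ix$ form a set of measure at most $C\|R\|/\theta$. Now apply (7).

Thus the set $\mathcal B$ of points that are not good satisfies
$$|EV|(\mathcal B)\le C_t\|R\|.\tag8$$
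Put $q=V\cdot a$. At a good point, (6) gives $|V\cdot\eta_j|\le3t$ for all $j$, and hence
$$|V-qa|\le Ct.\tag9$$

*Step 3: if $x,x'$ are good and $x'-x\in\mathcal C$, then $q(x')\ge q(x)-Ct$.*

Write $x'-x=\rho\xi_0$ with $\xi_0\in S_\kappa$. For $y\in B_{t\rho}(\frac{x+x'}2)$, the directions
$$\xi=\frac{y-x}{|y-x|},\qquad\xi'=\frac{x'-y}{|x'-y|}$$
are within $4t$ of $\xi_0$, so they lie in $S_{2\kappa}$. This ball has volume $4\theta\rho^d$ and is contained in $B_\rho(x)\cap B_\rho(x')$. By goodness and polar coordinates, each of the conditions
$$r_\xi(x)>t,\qquad r_{\xi'}(x')>t,\qquad|V(y)|>M$$
holds on a subset of it of volume at most $\theta\rho^d$. Choose $y$ satisfying none of them. By (5),
$$(V(y)-V(x))\cdot\xi\ge-t,\qquad(V(x')-V(y))\cdot\xi'\ge-t.$$
Since $|V|\le M$ at all three points, $(V(x')-V(x))\cdot\xi_0\ge-2t-16Mt$. The claim follows from (9) and $a\cdot\xi_0\ge\kappa$.

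*Step 4: the cut.* Define
$$G=\{x\cdot b>\delta\}\cup\bigcup\big\{x+\mathcal C:\ x\text{ good},\ q(x)>\tfrac12\big\}.$$
This set is open, lies in $\{x\cdot b>-\delta\}$, and satisfies $\overline G+\mathcal C\subset G$. Hence it is the supergraph of a Lipschitz function over $e^\perp$, with Lipschitz constant depending only on $\kappa$. Its inner normal $n$ satisfies $n\cdot\xi_i\ge1/C$, and each line parallel to $\xi_i$ meets $\partial G$ exactly once. Good points outside $\overline G$ have $q\le\frac12$. By Step 3, good points in $G$ have $q\ge\frac12-Ct$.

Fix $p\in\partial G$ and let $k(s)=(V(p+s\xi_i)-\frac a2)\cdot\xi_i$. By (9), $k\le Ct$ at good points with $s<0$, and $k\ge-Ct$ at good points with $s>0$. Also $k<0$ near $-\infty$ and $k>0$ near $+\infty$.

If $k(0)>Ct$, let $s_0$ be the last negative time at which $k=Ct$. Then $p+s\xi_i\in\mathcal B$ for all $s\in(s_0,0)$. The case $k(0)<-Ct$ is symmetric. Therefore
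$$|k(0)|\le Ct+\int_{\mathbb R}(1_{\mathcal B}|EV|)(p+s\xi_i)\,ds.$$
Integrate over $p\in\partial G\cap B_2$, using $n\cdot\xi_i\ge1/C$, and sum over $i$. With (8) this gives
$$\int_{\partial G\cap B_2}\big|V-\tfrac a2\big|\,d\mathcal H^{d-1}\le Ct+C_t\|R\|.$$
Since $EZ-\chi EV=-2(V-\frac a2)\odot n\,1_{\partial G}\mathcal H^{d-1}$, a small choice of $t$ yields
$$|EZ-\chi EV|(B_2)\le\varepsilon+C_\varepsilon\|R\|.$$

*Step 5: general $V$.* Mollify $V,\Lambda,R$ at scale $1/j$ and apply Steps 1–4 with $\delta+1/j$. We obtain $V_j,G_j,\chi_j,Z_j$. Along a subsequence, the equi-Lipschitz graphs $\partial G_j$ converge locally uniformly to the boundary of a supergraph $G$ satisfying the required inclusions. Then $Z_j\to Z$ in $L^1_{\rm loc}$.

Along a further subsequence, $\chi_jEV_j$ converges locally weakly* to a measure $\gamma$. We have $|\gamma|\le|EV|$, and $\gamma=\chi EV$ off $\partial G$. Lower semicontinuity of the total variation gives $|EZ-\gamma|(B_2)\le\varepsilon+C_\varepsilon\|R\|$, and (4) follows. ∎

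### 4.4 Proof of (L) in BD

Statement (L) is unchanged when $v$ is replaced by $-v$, so we may assume $a\ne-b$. Write $A=a\odot b$.

*Step 1: a one-directional blow-up.* Let $\mathcal T$ be the set of nonzero Radon measures $\tau$ on $\mathbb R^d$ for which there are $c_n>0$ and maps $T_n(x)=(x-x_n)/r_n$, with $x_n\to x_0$ and $r_n\to0$, such that locally weakly*
$$\lambda_n:=c_n(T_n)_\#\lambda\to\tau,\qquad c_n(T_n)_\#|\varrho|\to0.$$
By (3), $\mathcal T\neq\emptyset$. It is invariant under translations, dilations and positive multiples. By a diagonal argument it is closed under nonzero local weak* limits. In particular, it contains the tangent measures of its elements.

For $\tau\in\mathcal T$, the maps $v_n(y)=c_nr_n^{d-1}v(x_n+r_ny)$ satisfy $Ev_n=c_n(T_n)_\#Ev$. By (F2), after subtracting rigid motions and passing to a subsequence,
$$v_n\to w\ \text{ in }L^1_{\rm loc}(\mathbb R^d),\qquad Ew=A\tau.\tag{10}$$
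By (F4), $\tau=\tau_a+\tau_b$, where $\tau_a$ and $\tau_b$ are signed measures invariant under translations in $a^\perp$ and $b^\perp$ respectively.

We claim that, after possibly interchanging $a$ and $b$, some element of $\mathcal T$ is invariant under translations in $b^\perp$. This is clear if $a=b$. If $\tau\ll\mathcal L^d$, then $\mathcal L^d$ is a tangent measure of $\tau$, and the claim holds again.

Otherwise $a$ and $b$ are independent, and we may assume that $\tau_b$ has a nonzero singular part. This part is carried by a set $N=\{y:y\cdot b\in N_0\}$ with $\mathcal L^1(N_0)=0$. We have $|\tau_a|(N)=0$, and so $\tau(N)>0$. At $\tau$-a.e. $y\in N$ we have $|\tau_a|(B_r(y))=o(\tau(B_r(y)))$, and $\tau$ has a nonzero tangent measure. That tangent measure is a limit of rescalings of $\tau_b$, which proves the claim.

*Step 2: folding the blow-up.* Write $y=y'+sb$ with $y'\in b^\perp$. By Step 1 there is $\tau=\mathcal L^{d-1}\otimes\vartheta\in\mathcal T$ with $0\in\operatorname{spt}\vartheta$. Fix a small $\delta\in(0,\frac14)$ with $\vartheta(\{\pm\delta\})=0$, and normalise $\tau$ so that $\vartheta((-\delta,\delta))=1$. Take $\lambda_n,v_n,w$ as in (10) for this $\tau$. Put
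$$P=\{|y'|<1,\ |s|<\delta\},\qquad O=\{|y'|<1,\ |s|<1\}.$$
Then $\tau(\partial P)=0$ and $\tau(P)=\omega_{d-1}$, the volume of the unit ball of $\mathbb R^{d-1}$.

Choose $\eta\in C_c^\infty(P;[0,1])$ with $\int_P(1-\eta)\,d\tau<\delta$. Let $\Phi(s)=\vartheta((-\delta,\delta)\cap(-\infty,s))$ and
$$V_n=\eta\,(v_n-w)+\Phi(y\cdot b)\,a .$$
Then $V_n$ satisfies the hypotheses of Lemma 8, with
$$\Lambda_n=\eta\lambda_n+(1_{\{|s|<\delta\}}-\eta)\tau\ge0,\qquad R_n=\eta\,c_n(T_n)_\#\varrho+(v_n-w)\odot\nabla\eta .$$
Here $\|R_n\|\to0$, and $\limsup_n|EV_n-1_PA\lambda_n|(O)\le2\delta$.

Apply Lemma 8 with $\delta$ in place of $\varepsilon$ to get $G_n,\chi_n,Z_n$. Since $K$ is of Cantor type, (F1) gives $\lambda_n(\partial G_n)=0$. Hence $\limsup_n|EV_n|(O\cap\partial G_n)\le2\delta$, and (4) gives
$$\limsup_n|EZ_n-\chi_n1_PA\lambda_n|(O)\le7\delta .$$
Also $Z_n=0$ for $|s|>\delta$, and $|Z_n|\le|V_n|+1$. Thus $\limsup_n\|Z_n\|_{L^1(O)}\le C\delta$.

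Let $\beta(y')\in[0,1]$ be smooth and compactly supported in $\{|y'|<1\}$, with $\beta=1$ for $|y'|\le1-\sqrt\delta$ and $|\nabla\beta|\le2/\sqrt\delta$. Then $\beta Z_n$ has compact support in $O$, and
$$\limsup_n\|E(\beta Z_n)-\chi_n1_PA\lambda_n\|\le7\delta+C\sqrt\delta+\int_P(1-\beta)\,d\tau\le C\sqrt\delta,$$
with $C$ independent of $\delta$.

Finally, scale back. Put $z_n=c_n^{-1}r_n^{1-d}(\beta Z_n)\circ T_n$ and $K_n=K\cap T_n^{-1}(P)$. Then $c_n\|z_n\|_{L^1}\to0$, $c_n|\varrho|(K_n)\to0$ and $c_n|Ev|(K_n)\to|A|\,\omega_{d-1}$. For large $n$ we obtain
$$\|(\chi_n\circ T_n)1_{K_n}Ev\|_\flat\le C\sqrt\delta\,|Ev|(K_n).$$
Since $\delta$ can be taken arbitrarily small, this proves (L) and Proposition 6. ∎

## 5. The functional at infinite amplitude

For $v,w\in X$ and $s>0$, define
$$\Delta_{w,s}(v,B)=\frac{F(w+sv,B)-F(w,B)}s,\qquad H(v,B)=\sup\sum_i\Delta_{w_i,s_i}(v,B_i).$$
The supremum is over finite, possibly empty, families of disjoint Borel sets $B_i\subset B$, with arbitrary $w_i\in X$ and $s_i>0$. *Sublinear* will mean subadditive and positively 1-homogeneous.

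**Lemma 9.** *$H(v,\cdot)$ is a measure with $0\le H(v,\cdot)\le L|\mathbb Av|$. Each $H(\cdot,B)$ is sublinear, and $H(\cdot,\Omega)$ is $L^1$-lower semicontinuous on $X$. If $K$ is of Cantor type for $v$, then*
$$H(v,K)=\lim_{t\to\infty}F(tv,K)/t.\tag{11}$$

*Proof.* The set function $H(v,\cdot)$ is finitely additive. The bound, which follows from Lemma 3, makes it countably additive. Sublinearity follows from the identities
$$\Delta_{w,s}(v+v',\cdot)=\Delta_{w,s}(v,\cdot)+\Delta_{w+sv,s}(v',\cdot),\qquad\Delta_{w,s}(tv,\cdot)=t\Delta_{w,st}(v,\cdot).$$

In the definition of $H(v,\Omega)$ we may take the $B_i$ open: approximate them by compact subsets, and these by disjoint neighbourhoods. By (H2), $H(\cdot,\Omega)$ is then a supremum of lower semicontinuous functions.

Let $B\subset K$ be Borel. By Corollary 7, $\Delta_{w,s}(v,B)$ is nondecreasing in $s$. By Lemma 3, its limit as $s\to\infty$ does not depend on $w$. For $w=0$ the limit is $\lim_tF(tv,B)/t$, which is nonnegative and additive in $B$. This gives (11). ∎

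We represent $H$ by first representing its linear minorants. Let $\mathcal M$ be the space of finite $W$-valued measures on $\Omega$. In $BV$, pointwise formulas for pairings like the one below are known through cylindrical averages, going back to Anzellotti; see [CCDM]. The following proof also covers $BD$.

**Lemma 10.** *Let $T:\mathcal M\to\mathbb R$ be linear with $|T(\gamma)|\le L\|\gamma\|$. Suppose there is $\psi\in L^\infty(\Omega;\mathbb R^m)$ with $T(\mathbb Az)=\int_\Omega\psi\cdot z\,dx$ for all $z\in X$. Then there is a Borel function $q$ on $\Omega\times W$, sublinear in $\xi$ and with $|q(x,\xi)|\le L|\xi|$, such that*
$$T(1_B\mathbb Az)=\int_Bq(x,\mathbb Az)\qquad\text{for all }z\in X\text{ and all Borel }B.$$

*Proof.* On $L^1(\Omega;W)$, $T$ is represented by some $\sigma\in L^\infty(\Omega;W)$ with $|\sigma|\le L$. Testing with smooth $z$ gives $-\operatorname{div}\sigma=\psi$ in $\Omega$. Extend $\sigma$ and $\psi$ by zero.

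Set $\ell_1=1$. Given $\ell_k$, let $\sigma_k,\psi_k$ be mollifications at a common radius less than $1/k$, so small that
$$\|\sigma_k-\sigma\|_{L^d}+\|\psi_k-\psi\|_{L^d}\le4^{-k}\ell_k .$$
Then choose a power of two $\ell_{k+1}<\ell_k$ such that $\sigma_k$ oscillates by at most $1/k$ on every cube of side $\ell_{k+1}$. Define, independently of $z$,
$$q(x,\xi)=\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\sigma_k(x)\cdot\xi .$$

Fix $z\in X$. The assertion is local, so we may assume that $z$ has compact support in $\Omega$. Write $\mathbb Az=A\lambda$ with $\lambda=|\mathbb Az|$. The set function $B\mapsto T(1_B\mathbb Az)$ is a measure of the form $\theta\lambda$ with $|\theta|\le L$. Put $Y_k=\sigma_k\cdot A-\theta$. We must show that the Cesàro means of $Y_k$ tend to $0$ $\lambda$-a.e.

For Lipschitz $\varphi$, the product rule $\mathbb A(\varphi z)=\varphi\mathbb Az+z\diamond\nabla\varphi$ gives
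$$\int\varphi\,\theta\,d\lambda=\int\big(\varphi\,\psi\cdot z-\sigma\cdot(z\diamond\nabla\varphi)\big)\,dx .$$
For large $k$ we have $-\operatorname{div}\sigma_k=\psi_k$ near $\operatorname{spt}z$. So the same identity holds with $\sigma_k\cdot A,\psi_k,\sigma_k$ in place of $\theta,\psi,\sigma$. By Hölder's inequality,
$$\Big|\int\varphi Y_k\,d\lambda\Big|\le4^{-k}\ell_k\big(\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\big)\|z\|_{L^{d/(d-1)}}.\tag{12}$$

For $y\in[0,1]^d$, consider the nested grids of half-open cubes with vertices in $y+\ell_k\mathbb Z^d$. Let $\Gamma_k$ be the skeleton of the $k$-th grid, and let $N_k$ be its $2^{-k}\ell_k$-neighbourhood. The mean of $\lambda(N_k)$ over $y$ is at most $2d\,2^{-k}\|\lambda\|$. Fix $y$ with $\sum_k\lambda(N_k)<\infty$. Let $\mathsf E_k$ be conditional expectation, with respect to $\lambda$, on the cubes of the $k$-th grid.

Apply (12) to
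$$\varphi=\operatorname{sgn}(\mathsf E_kY_k)\,\min\{1,\,2^k\ell_k^{-1}\operatorname{dist}(\cdot,\Gamma_k)\},$$
with $\varphi=0$ on $\lambda$-null cubes. For large $k$ this gives
$$\int|\mathsf E_kY_k|\,d\lambda\le2L\lambda(N_k)+2^{1-k}\|z\|_{L^{d/(d-1)}}.$$
The right side is summable, so $\mathsf E_kY_k\to0$ a.e. By martingale convergence, we also have
$$|Y_k-\mathsf E_{k+1}Y_k|\le L|A-\mathsf E_{k+1}A|+|\theta-\mathsf E_{k+1}\theta|+1/k\to0\quad\text{a.e.}$$
Finally, $\mathsf E_{k+1}Y_k-\mathsf E_kY_k$ is a uniformly bounded sequence of martingale differences. Its Cesàro means tend to $0$ a.e. by the strong law of large numbers. Adding the three terms completes the proof. ∎

**Proposition 11.** *There is a Borel function $h$ on $\Omega\times W$, sublinear in $\xi$ and with $0\le h(x,\xi)\le L|\xi|$, such that $H(v,B)=\int_Bh(x,\mathbb Av)$ for all $v\in X$ and all Borel $B$.*

*Proof.* Let $\Psi$ be the set of $\psi\in L^\infty(\Omega;\mathbb R^m)$ such that $\int\psi\cdot z\,dx\le H(z,\Omega)$ for all $z\in X$. Bounded subsets of $L^\infty$ are weak* separable, so $\Psi$ has a countable weak* dense subset $\{\psi_j\}$. Since $H(\cdot,\Omega)$ is sublinear and lower semicontinuous on the normed space $(X,\|\cdot\|_{L^1})$,
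$$H(v,\Omega)=\sup_j\int_\Omega\psi_j\cdot v\,dx.\tag{13}$$

For $\gamma\in\mathcal M$, set
$$p(\gamma)=\inf\sum_i\big(H(z_i,B_i)+L|\gamma-\mathbb Az_i|(B_i)\big),$$
where the infimum is over finite Borel partitions $(B_i)$ of $\Omega$ and $z_i\in X$. Taking common refinements shows that $p$ is sublinear. Choosing each $z_i$ equal to $0$ or $z$ gives
$$p(\gamma)\le L\|\gamma\|,\qquad p(1_B\mathbb Az)\le H(z,B).$$
By Lemma 9, $H(z,B_i)\le H(z_i,B_i)+L|\mathbb A(z-z_i)|(B_i)$. Hence $p(\mathbb Az)=H(z,\Omega)$.

Thus $\mathbb Az\mapsto\int\psi_j\cdot z\,dx$ is a well-defined linear functional on a subspace of $\mathcal M$, dominated by $p$. By the Hahn–Banach theorem it extends to a linear $T_j\le p$ on $\mathcal M$. Lemma 10 provides $q_j$ with
$$\int_Bq_j(x,\mathbb Av)=T_j(1_B\mathbb Av)\le H(v,B).$$
Let $h=\max\{0,\sup_jq_j\}$. Comparing densities with respect to $|\mathbb Av|$ gives $\int_Bh(x,\mathbb Av)\le H(v,B)$ for all $B$. By (13), the reverse inequality holds for $B=\Omega$. So the two measures coincide. ∎

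## 6. The jump part

This step follows the global method of [BFM]. We include it because we do not assume coercivity.

Let $u_{x,\zeta,\nu}=\zeta\,1_{\{y:(y-x)\cdot\nu>0\}}$. For $B_\rho(x)\Subset\Omega$, put
$$\mathfrak m(w,x,\rho)=\inf\big\{F(w+\varphi,B_\rho(x))+\rho^{-1}\|\varphi\|_{L^1}:\ \varphi\in X,\ \operatorname{spt}\varphi\Subset B_\rho(x)\big\},$$
and define
$$g(x,\zeta,\nu)=\limsup_{j\to\infty}\frac{\mathfrak m(u_{x,\zeta,\nu},x,1/j)}{\omega_{d-1}\,j^{1-d}}.\tag{14}$$

**Lemma 12.** *The function $g$ is Borel and $L$-Lipschitz in $\zeta$. For all $u\in X$ and all Borel $B\subset J_u$,*
$$F(u,B)=\int_Bg(x,[u],\nu_u)\,d\mathcal H^{d-1}.$$

*Proof.* The Lipschitz bound follows from Lemma 3.

For $0<t<1$, take $\eta\in C_c^\infty(B_\rho(x);[0,1])$ with $\eta=1$ on $B_{t\rho}(x)$ and $|\nabla\eta|\le2/((1-t)\rho)$. A competitor $\varphi$ for $w$ gives the competitor $\varphi'=\varphi+\eta(w-w')$ for $w'$, and
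$$(w'+\varphi')-(w+\varphi)=(1-\eta)(w'-w).$$
By Lemma 3,
$$|\mathfrak m(w,x,\rho)-\mathfrak m(w',x,\rho)|\le L|\mathbb A(w-w')|\big(B_\rho(x)\setminus B_{t\rho}(x)\big)+\frac{C\|w-w'\|_{L^1(B_\rho(x))}}{(1-t)\rho}.\tag{15}$$

*Measurability.* Take $w=u_{x,\zeta,\nu}$ and $w'=u_{x',\zeta',\nu'}$ with $(x',\zeta',\nu')\to(x,\zeta,\nu)$. Then $\varphi'$ is eventually admissible in $B_\rho(x')$. Also $F(w+\varphi,\partial B_\rho(x))=0$ by (H4). The same comparison gives
$$\limsup\mathfrak m(w',x',\rho)\le\mathfrak m(w,x,\rho)+C|\zeta|(1-t^{d-1})\rho^{d-1}.$$
Letting $t\to1$ shows that each quotient in (14) is upper semicontinuous. So $g$ is Borel.

*Local minimality.* Fix $u\in X$ and $\varepsilon>0$. Let $S$ be the set of $x$ for which
$$\mathfrak m(u,x,\rho)<F(u,B_\rho(x))-\varepsilon\rho^{d-1}$$
holds for arbitrarily small $\rho$. Given $\delta>0$, choose disjoint balls of this kind, with radii $\rho_i<\delta$, whose fivefold enlargements cover $S$. Adding to $u$ nearly optimal competitors in finitely many of these balls gives
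$$\varepsilon\sum_i\rho_i^{d-1}\le F(u,\Omega)-\inf\big\{F(v,\Omega):\|v-u\|_{L^1}\le\delta F(u,\Omega)\big\}.$$
By (H2), the right side tends to $0$ with $\delta$. Hence $\mathcal H^{d-1}(S)=0$. It follows that, for $\mathcal H^{d-1}$-a.e. $x$,
$$\mathfrak m(u,x,\rho)=F(u,B_\rho(x))+o(\rho^{d-1}).\tag{16}$$

*Blow-up.* By (H4), $1_{J_u}F(u,\cdot)$ has a density $\theta$ with respect to $1_{J_u}\mathcal H^{d-1}$. By rectifiability, at $\mathcal H^{d-1}$-a.e. $x\in J_u$,
$$\frac{F(u,B_\rho(x))}{\omega_{d-1}\rho^{d-1}}\to\theta(x),\qquad\frac{|\mathbb Au|(B_\rho(x))}{\omega_{d-1}\rho^{d-1}}\to|[u](x)\diamond\nu_u(x)|.$$
Moreover $\|u-w'\|_{L^1(B_\rho(x))}=o(\rho^d)$ for $w'=u^-(x)+u_{x,[u](x),\nu_u(x)}$. Apply (15) to $u$ and $w'$, divide by $\rho^{d-1}$, and let $\rho\to0$ and then $t\to1$. With (16) and (H3), this gives $\theta(x)=g(x,[u](x),\nu_u(x))$. ∎

## 7. Conclusion

**Proof of Theorem 1.** Take $\mu$ and $\Sigma$ from (2), $f$ from Lemma 4, $h$ from Proposition 11 and $g$ from (14). Statement (a) follows from (11).

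Given $u\in X$, choose a $\mu$-null Borel set $N\supset J_u\cup\Sigma$ outside which $\mathbb Au$ is absolutely continuous with respect to $\mu$. Split $\Omega$ into four sets.

- On $\Omega\setminus N$ we have $F(u,\cdot)\ll\mu$ by (H4). Lemma 4 gives the first term of (1).
- On $J_u$, Lemma 12 gives the last term.
- On $\Sigma\setminus J_u$, both $\mathcal L^d$ and $|\mathbb Au|$ vanish by (F1). So does $F(u,\cdot)$.
- The set $K=N\setminus(J_u\cup\Sigma)$ is of Cantor type for $u$, and $1_K\mathbb Au=\mathbb A^c_\mu u$.

For Borel $B\subset K$, Lemma 5 gives $F(nu,B)\le nF(u,B)$ for all $n\in\mathbb N$. Since $F(0,B)=0$, (11) yields
$$H(u,B)=\lim_n\frac{F(nu,B)}n\le F(u,B)=\Delta_{0,1}(u,B)\le H(u,B).$$
Proposition 11 now gives the middle term of (1).

*Proof of (b).* If (1) holds with $\mu=\mathcal L^d$, then $F$ is homogeneous on sets of Cantor type. Conversely, this homogeneity and (11) give $F(u,K)=H(u,K)$ for every $K$ of Cantor type for $u$. Apply Lemma 4 with $\mu=\mathcal L^d$, together with Proposition 11 and Lemma 12.

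*Proof of (c).* Let $G$ have finite perimeter in $\Omega$, with reduced boundary $\partial^*G\subset\Omega$ and inner normal $\nu_G$. Let $v=\zeta1_G$. For Borel $B\subset\partial^*G\setminus\Sigma$, Lemmas 5 and 12 give
$$\Delta_{w,s}(v,B)\le\Delta_{0,s}(v,B)=\int_B\frac{g(x,s\zeta,\nu_G)}s\,d\mathcal H^{d-1}.$$
By the definition of $H$,
$$h(x,\zeta\otimes\nu_G)=g^0(x,\zeta,\nu_G)\qquad\text{for }\mathcal H^{d-1}\text{-a.e. }x\in\partial^*G\setminus\Sigma .$$
Both sides are Lipschitz in $\zeta$, so the null set can be chosen independently of $\zeta$.

For scalar $w\in BV(\Omega)$, put $n_w=dDw/d|Dw|$. By the coarea formula, $|Dw|=\int|D1_{\{w>t\}}|\,dt$, and for a.e. $t$ we have $n_w=\nu_{\{w>t\}}$ a.e. on $\partial^*\{w>t\}$. Therefore, for $|D^cw|$-a.e. $x$,
$$h(x,\zeta\otimes n_w)=g^0(x,\zeta,n_w)\qquad\text{for all }\zeta.$$
Apply this to $w=\pm u\cdot e_i$, $i=1,\dots,m$. On the set $\{\pm a\cdot e_i>0\}$ we have $|D^cu|\ll|D^cw|$, and $n_w=b$ holds $|D^cu|$-a.e. there. These sets cover $|D^cu|$-almost all of $\Omega$, which proves (c). ∎

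**Proof of Corollary 2.** The cited compactness theorems provide (H1)–(H4), so Theorem 1 applies.

For $F\in\mathfrak F^{\alpha,\infty}_{\rm sc}$, let the open set in the defining inequality [DD2, Definition 6.4] shrink to a compact Lebesgue-null set $K$. The volume terms vanish, leaving
$$\Big|\frac{F(su,K)}s-\frac{F(tu,K)}t\Big|\le C\Big(\frac{F(su,K)}s+\frac{F(tu,K)}t\Big)\Big(\frac1s+\frac1t\Big).$$
Replace $(u,s,t)$ by $(u/k,ks,kt)$, multiply by $k$, and let $k\to\infty$. This shows that $F(\cdot,K)$ is positively 1-homogeneous. By inner regularity, Theorem 1(b) applies. ∎

**The auxiliary measure is necessary.** Take $u_0\in X$ with $\kappa:=|\mathbb A^cu_0|\ne0$, and set
$$F(u,B)=|\mathbb Au|(B)+(|\mathbb Au|-\kappa)^+(B).$$
On an open set $U$, the second term is the supremum of $\int\varphi\,d|\mathbb Au|-\int\varphi\,d\kappa$ over $\varphi\in C_c(U;[0,1])$. So (H2) holds, and (H1), (H3), (H4) are clear. If $K$ is of Cantor type for $u_0$ and carries $\kappa$, then
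$$F(u_0,K)=\|\kappa\|,\qquad F(2u_0,K)=3\|\kappa\|.$$
By Theorem 1(b), formula (1) cannot hold with $\mu=\mathcal L^d$.
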